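\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Diffusion with semi-permeable membranes:\\ a sharp approximation valid at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a diffusion on a torus that is divided into cells by finitely many membranes, each of which is rarely crossed against its preferred direction. The distribution of the process is approximated in total variation, uniformly in the initial point and in time, by means of an explicit finite Markov chain. The error is of the order of the largest of the small parameters, and this order is optimal. No relations between the parameters, or between the parameters and time, are assumed. The diffusion need not be reversible, and the membranes need not bound nested domains. This extends a theorem of Freidlin and Koralov on metastable distributions and includes the critical time scales.
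\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 60J27, 35B25, 35B40, 47D07.}

{Keywords: Metastability, Transmission Problem, Markov Chain Reduction, Spanning Forests.}

\section{Introduction} \label{intro}

Suppose that a particle diffusing in the torus $\T$ meets a finite collection of disjoint membranes. Each membrane has a preferred side: from the $k$-th membrane, the particle moves to the other side with probability of order $\e_k \ll 1$. If all the $\e_k$ were zero, the particle would eventually be captured by one of several regions, which we call wells. For positive $\e_k$, it makes rare transitions between the wells. Its distribution $P^\e(t,x,\cdot)$ at time $t$ then depends on how $t$ compares with various products of the numbers $\e_k^{-1}$.

Freidlin and Koralov \cite{FK} considered this problem for Brownian motion, with membranes that bound nested or disjoint domains and prefer the interior. Their main result, Theorem~4.1 of \cite{FK}, identifies the weak limit of $P^\e(t(\e),x,\cdot)$ under two assumptions. First, the products of permeabilities along different chains of nested domains with a common last element must have different orders of magnitude. Second, $t(\e)$ must not be comparable to the exit time from any domain. The proof is written out for one configuration of seven domains with equal permeabilities.

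We remove both assumptions, allow a general elliptic diffusion and an arbitrary arrangement of the membranes, and find the exact order of the error. With $|\e| = \max_k |\e_k|$, we prove that
\begin{equation} \label{main0}
\Big\| P^\e(t,x,\cdot) - \sum_{v,w} h_v(x)\, e^{tQ}(v,w)\, \pi_w \Big\| \leq C(|\e| + e^{-\gamma t}),~~~~t \geq 0,~x \in \T,
\end{equation}
in the total variation norm. Here $v$ and $w$ are wells, $h_v(x)$ is the probability that the process with $\e = 0$ is captured by $v$, and $\pi_w$ is the invariant distribution of that process in $w$. The matrix $Q$ generates a Markov chain on the wells. Its rates $q(v,w)$ are polynomials in $\e$ whose coefficients are positive and are found from $\e$-independent boundary problems. The term $e^{-\gamma t}$ disappears once the initial relaxation is included in the approximation, and there are similar approximations to every order in $|\e|$.

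In the setting of \cite{FK}, the wells are the innermost domains $D_v$, the measures $\pi_v$ are uniform, and each rate is a single monomial:
\begin{equation} \label{rates0}
q(v,w) = \frac{\kappa_{vw}}{|D_v|} \prod_{k:\, D_v \subseteq D_k,\, D_w \not\subseteq D_k} \e_k,~~~~~
\kappa_{vw} = -\frac12 \int_{U} \langle \nabla h_v, \nabla h_w \rangle\, dx > 0.
\end{equation}
Here $U$ is the smallest domain containing $D_v$ and $D_w$, with its sub-domains removed.

Let us illustrate this with the example of \cite{FK}, where $D_1 \subset D_4 \subset D_6$, $D_2 \subset D_5$, and $D_6, D_5, D_3$ are disjoint sub-domains of $D_7$. There are three wells, and
\[
q(1,w) = \frac{\kappa_{1w}}{|D_1|}\e_1\e_4\e_6,~~~~q(2,w) = \frac{\kappa_{2w}}{|D_2|}\e_2\e_5,~~~~q(3,w) = \frac{\kappa_{3w}}{|D_3|}\e_3 .
\]
One $3 \times 3$ matrix thus describes all the regimes. Suppose, for instance, that all the permeabilities are equal to $\epsilon$ and that $x \in D_2$. At the critical time $t = s\epsilon^{-2}$, $s > 0$, which is excluded in \cite{FK}, the distribution of the process is
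\[
(1 - e^{-as})\pi_1 + e^{-as}\pi_2 + O(\epsilon),~~~~\text{where}~~a = \frac{1}{|D_2|}\Big(\kappa_{12} + \frac{\kappa_{13}\kappa_{23}}{\kappa_{13} + \kappa_{23}}\Big).
\]

Metastable distributions have been described for finite Markov chains in \cite{BL,FK2,LX}, and for semi-Markov processes by Koralov and Mohammed Imtiyas \cite{KI}. Koralov and Liu \cite{KL} applied the latter result to diffusions with repelling invariant surfaces. These are limit theorems, and the abstract ones require ratios of products of transition probabilities to converge. Markov chain limits at critical scales are known for a class of diffusions with small noise \cite{LLS} and, at a single scale, for membranes across which the solution of the backward equation jumps \cite{BKK}. Closest in spirit to (\ref{main0}) is the work of Berglund \cite{Be}. He uses a spectral projection to reduce the trace of a randomly perturbed map to a finite chain, uniformly in time. The transition probabilities there are defined through quasi-stationary distributions and are estimated up to logarithmic equivalence.

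We also start with a spectral projection, obtained from Kato's perturbation theory \cite{Ka}. It produces a matrix that is analytic in $\e$. An additive estimate on this matrix would be useless at long time scales, since its entries have very different sizes. Instead, we use the maximum principle to find out which monomials can occur in each entry. We then show that the remaining terms change the exponential of the matrix by $O(|\e|)$ at all times. This last step uses spanning forests, which were applied to eigenvalue asymptotics by Wentzell \cite{We}. Stability under small relative changes of the rates is known for stationary distributions and exit problems \cite{OC,SV}; we need it for the semigroup, and for a wider class of perturbations.

Section~\ref{proc} contains the construction of the process, and Section~\ref{chain} that of the Markov chain. The results are stated in Section~\ref{results}. Sections~\ref{finite}--\ref{taylor} supply the lemmas, which are put together in Section~\ref{proofs}. Nested domains are treated in Section~\ref{nested}.

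\section{Processes with asymmetric behavior on the membranes} \label{proc}

Let $\Gamma_1,\dots,\Gamma_n$ be disjoint, compact, connected, two-sided $C^\infty$ hypersurfaces in $\T = \mathbb{R}^d/\mathbb{Z}^d$, $d \geq 2$, and let $\Gamma$ be their union. The components of $\T \setminus \Gamma$ are called cells. One side of each membrane is declared positive. The cells on the positive and negative sides of $\Gamma_k$ are denoted by $k^+$ and $k^-$; they may coincide. Cutting $\T$ along $\Gamma$ gives a compact manifold with boundary $M$. Let
\[
L = \frac12 \sum_{i,j} a_{ij}(x) \partial_i \partial_j + \sum_i b_i(x) \partial_i
\]
be uniformly elliptic, with real coefficients in $C^\infty(M)$. Let $\ell^\pm$ be smooth vector fields on $\Gamma$ pointing strictly into the corresponding sides, and let $\partial^\pm u$ be the one-sided derivative of $u$ along $\ell^\pm$. These fields need not be normal or have unit length. We fix $\beta_1,\dots,\beta_n \geq 0$ and impose the gluing condition $B^\e u = 0$, where
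\begin{equation} \label{glue}
B^\e u = \partial^+ u + (\beta_k + \e_k)\, \partial^- u~~~\text{on}~\Gamma_k,~~~~~B = B^0.
\end{equation}
Thus the permeability of $\Gamma_k$ is $\beta_k + \e_k$. The main case is $\beta = 0$; positive $\beta_k$ allow for membranes that are not nearly one-way. We call $\e \in \mathbb{R}^n$ admissible if $|\e| \leq \e_0$ and all the permeabilities are non-negative. Here $\e_0$ is a sufficiently small constant, less than each positive $\beta_k$. Constants may depend on $\Gamma$, $L$, $\ell^\pm$, and $\beta$, but not on $\e$, $t$, or $x$.

Fix $p > d$ and let $W = C(\T) \cap W^{2,p}(M)$. Functions from $W$ are $C^1$ up to each side of $\Gamma$. Define
\[
\|u\|_{j,\lambda} = \sum_{i \leq j} |\lambda|^{(j-i)/2} \|\nabla^i u\|_{L^p(M)}.
\]
For $g \in W^{1-1/p,p}(\Gamma)$, let $|g|_\lambda$ be the infimum of $\|\tilde g\|_{1,\lambda}$ over its extensions $\tilde g \in W^{1,p}(\T)$. For $|\lambda| \geq 1$, we have $|\partial^\pm u|_\lambda \leq C\|u\|_{2,\lambda}$.

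We will use the standard theorem on parameter-elliptic problems (\cite{AV} for $p=2$; \cite{GG,Gr} for general $p$). Consider a second order system $(\lambda - \mathcal{L})u = f$ with smooth coefficients on a compact manifold with boundary. Let the boundary conditions have orders zero and one, with zero data in the former and data $g$ in the latter. Suppose that the principal symbol is invertible and the Shapiro--Lopatinskii condition holds for all $(\xi,\lambda) \neq 0$ with $\re \lambda \geq 0$. Then, for $\re \lambda \geq 0$ and $|\lambda|$ large, there is a unique solution in $W^{2,p}$, and $\|u\|_{2,\lambda} \leq C(\|f\|_{L^p} + |g|_\lambda)$.

\begin{lemma} \label{res}
There are $\omega \geq 1$ and $\rho > 0$ such that, for $\re \lambda \geq \omega$ and complex $\e$ with $|\e| \leq \rho$, the problem $(\lambda - L)u = f$, $B^\e u = g$ has a unique solution $u \in W$ for all $f \in L^p$, $g \in W^{1-1/p,p}(\Gamma)$. The solution operator is holomorphic in $\e$, and
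\begin{equation} \label{apriori}
\|u\|_{2,\lambda} \leq C(\|f\|_{L^p} + |g|_\lambda).
\end{equation}
If $g = 0$, the solution $u = R^\e(\lambda) f$ also satisfies $\|u\|_\infty \leq C\|f\|_\infty/|\lambda|$.
\end{lemma}
\proof First let $\e = 0$. Let $O_1$ be a tubular neighborhood of $\Gamma$, and let $O_2$ be the complement of a smaller closed one. Folding $O_1$ along $\Gamma$ turns our problem into a system for two functions $u^\pm$, with the conditions $u^+ = u^-$ and $\partial^+u^+ + \beta_k\partial^-u^- = g$ on $\Gamma_k$. We add the Dirichlet condition on $\partial O_1$.

Let $y$ be the tangential variable and $s$ the distance to $\Gamma$. With the coefficients frozen, the decaying solutions are $u^\pm = c^\pm e^{i\langle \xi, y\rangle - \mu^\pm s}$, where $\re \mu^\pm > 0$. Both ratios $\partial^\pm u^\pm/u^\pm$ have negative real parts. Since $\beta_k \geq 0$, the homogeneous boundary conditions force $c^+ = c^- = 0$. So the quoted theorem applies to this system, as well as to the Dirichlet problem in $O_2$.

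Take a partition of unity $\chi_1,\chi_2$ subordinate to $O_1,O_2$, and note that $\|[L,\chi_i]u\|_{L^p} \leq C|\lambda|^{-1/2}\|u\|_{2,\lambda}$. The local estimates for $\chi_i u$ then give (\ref{apriori}) for large $|\lambda|$. If $u_i$ are the local solutions with the given data, then $\chi_1u_1 + \chi_2u_2$ solves the problem up to a relative error $O(|\lambda|^{-1/2})$, and a Neumann series gives existence. Since $|(B^\e - B)u|_\lambda \leq C|\e|\|u\|_{2,\lambda}$, a second Neumann series extends the result, holomorphically, to small complex $\e$.

For the last statement, we localize at the scale $|\lambda|^{-1/2}$, as in the Masuda--Stewart method \cite{St}. Fix $y \in \T$ and $\tau \in (0,1)$. Assume that $s = \tau|\lambda|^{1/2} \geq 1$, and put
\[
\phi(x) = \Big(1 + s^2\sum_i \sin^2 \pi(x_i - y_i)\Big)^{-d}.
\]
Then $|\nabla^j \ln \phi| \leq Cs^j$ for $j = 1,2$, and $\|\phi\|_{L^p} \leq Cs^{-d/p}$. The function $\tilde u = \phi u$ satisfies $(\lambda - L)\tilde u = \phi f - [L,\phi]u$ and $B^\e \tilde u = \tilde u B^\e \ln \phi$, where
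\[
\|[L,\phi]u\|_{L^p} + |\tilde u B^\e \ln \phi|_\lambda \leq C\tau\|\tilde u\|_{2,\lambda}.
\]
Fix $\tau$ small and increase $\omega$ so that $\omega \geq \tau^{-2}$. By (\ref{apriori}), $\|\tilde u\|_{2,\lambda} \leq C|\lambda|^{-d/2p}\|f\|_\infty$. The Sobolev inequality gives $|u(y)| \leq \|\tilde u\|_\infty \leq C|\lambda|^{d/2p - 1}\|\tilde u\|_{2,\lambda}$, as required. \qed

\medskip
Let $A^\e$ be the operator $L$ in $C(\T)$ with the domain $\{u \in W: Lu \in C(\T),~B^\e u = 0\}$. Its resolvent is $R^\e(\lambda)$, which is compact. Expanding the resolvent in a power series in $\lambda$, we extend the bound $\|R^\e(\lambda)\| \leq C/|\lambda|$ to a sector
\begin{equation} \label{sector}
|\arg(\lambda - \omega)| \leq \pi/2 + \vartheta,
\end{equation}
where $\vartheta > 0$ does not depend on $\e$.

The domain of $A^\e$ is dense. Indeed, let $\zeta$ be a cut-off function equal to one near zero. Adding to a smooth function, on each side of $\Gamma$, a term $s\zeta(s/\delta)g^\pm(y)$, we can prescribe $\partial^\pm u$ while changing $u$ by only $O(\delta)$. So the functions $u \in C(\T) \cap C^\infty(M)$ with $\partial^\pm u = 0$ are dense. For these, $\lambda R^\e(\lambda)u - u = R^\e(\lambda)Lu \to 0$ as $\lambda \to +\infty$. Therefore $A^\e$ generates an analytic semigroup $P^\e_t$ on $C(\T)$.

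Let $K \subseteq \{1,\dots,n\}$. A set $S$ of cells is called \emph{$K$-closed} if
\[
k^- \in S \Rightarrow k^+ \in S~~\text{for all}~k,~~~~~~k^+ \in S \Rightarrow k^- \in S~~\text{if}~k \in K~\text{or}~\beta_k > 0.
\]
For $K = \emptyset$ we simply say closed. Let $\overline S$ be the union of the closures of the cells in $S$. If $S$ is closed, then $\Gamma_k$ meets $\overline S$ exactly when $k^+ \in S$.

\begin{lemma} \label{max}
Let $\e$ be admissible and vanish outside $K$, and let $S \neq \emptyset$ be $K$-closed. Let $u \in C(\overline S)$ be real and of class $W^{2,p}$ in each cell of $S$. Suppose that $\lambda \geq 0$, that $Lu \geq \lambda u$ in these cells, and that $B^\e u \geq 0$ on $\Gamma \cap \overline S$. Put $u^* = \max_{\overline S} u$ and, if $\lambda > 0$, assume that $u^* \geq 0$. Then the cells of $S$ in which $u \equiv u^*$ form a non-empty closed set, and $\lambda u^* = 0$.
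\end{lemma}
\proof We use the strong maximum principle and the Hopf lemma for $W^{2,p}$ functions (\cite{GT}, Theorem~9.6, and the proof of Lemma~3.4 combined with Theorem~9.1). If the maximum is attained inside a cell, then $u \equiv u^*$ in that cell. Suppose that it is attained at a point of $\Gamma_k$. Both terms in (\ref{glue}) are non-positive at this point, so both vanish. By the Hopf lemma, $u \equiv u^*$ in $k^+$, and also in $k^-$ if $\beta_k + \e_k > 0$. This proves the first claim. In a cell where $u \equiv u^*$, we have $0 = Lu \geq \lambda u^*$. \qed

\medskip
Let $\e$ be admissible. By Lemma~\ref{max}, $R^\e(\lambda)$ preserves positivity for real $\lambda \geq \omega$. Since $A^\e 1 = 0$, the semigroup $P^\e_t$ is given by a Markov transition function $P^\e(t,x,dy)$. In the setting of \cite{FK}, $A^\e$ extends the operator whose closure is the generator there, so the two processes coincide. The same lemma shows that, for $S$ and $\e$ as in its statement,
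\begin{equation} \label{local}
f = 0~\text{on}~\overline S~~\Longrightarrow~~R^\e(\lambda)f = 0~\text{and}~P^\e_tf = 0~\text{on}~\overline S~~~~(\lambda \geq \omega,~t \geq 0).
\end{equation}

\section{The limiting process and the Markov chain on the wells} \label{chain}

A \emph{well} is a minimal non-empty closed set of cells. Let $N$ be the number of wells. Every non-empty closed set $S$ contains a well, and if a well $v$ is not contained in $S$, then $\overline v \cap \overline S = \emptyset$. Lemma~\ref{max}, applied to $\pm u$, has the following consequence.

\medskip
\noindent (U) \emph{Let $S$ be closed, $Lu = 0$ in the cells of $S$, and $Bu = 0$ on $\Gamma \cap \overline S$. Then $u$ is constant on each well contained in $S$. If these constants are zero, then $u = 0$ on $\overline S$.}

\begin{lemma} \label{limit}
The kernel of $A^0$ has a basis of non-negative functions $h_v$, indexed by the wells, where $h_v = 1$ on $\overline v$ and $h_v = 0$ on the other wells. There is $\gamma > 0$ such that the non-zero spectrum of $A^0$ lies in $\re \lambda < -2\gamma$. As $t \to \infty$, $P^0_tf$ tends to $\Pi^0f = \sum_v \pi_v(f)h_v$, where $\pi_v$ is an invariant probability measure on $\overline v$.
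\end{lemma}
\proof The spectrum is discrete and lies in $\re \lambda \leq 0$, outside the sector (\ref{sector}). Suppose that $A^0u = i\theta u$ with $\theta$ real and $u \neq 0$. Then $B|u|^2 = 0$ and $L|u|^2 = \sum a_{ij}\partial_iu\,\partial_j\bar u \geq 0$. By Lemma~\ref{max}, $|u|^2$ equals its maximum throughout some cell. There $\nabla u = 0$, and so $\theta = 0$. This gives $\gamma$.

Since the semigroup is bounded, the eigenvalue zero is semisimple, and $P^0_t$ converges to a positive projection $\Pi^0$ onto the kernel. By (U), elements of the kernel are constant on the wells and are determined by these constants. By (\ref{local}), if $f$ is constant on $\overline v$, then $\Pi^0f$ equals the same constant there. So we can take $h_v = \Pi^0f$ for any $f \geq 0$ with the required values on the wells, and define $\pi_v(f)$ as the value of $\Pi^0f$ on $\overline v$. \qed

\medskip
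Define $H: \mathbb{C}^N \to W$ and $J: C(\T) \to \mathbb{C}^N$ by $Hz = \sum_v z_vh_v$ and $(Jf)_v = \pi_v(f)$. Then $JH = I$ and $HJ = \Pi^0$.

\begin{lemma} \label{aux}
Let $g \in W^{1-1/p,p}(\Gamma_k)$ be real, and extend it by zero to $\Gamma$.

(a) If $k^+$ does not belong to a well, there is a unique $\psi \in W$ that vanishes on all the wells and satisfies $L\psi = 0$, $B\psi = -g$.

(b) If $k^+$ belongs to a well $v$, there is a unique real number $c$ for which the problem $L\psi = c$ in the cells of $v$, $B\psi = -g$ on $\Gamma \cap \overline v$, has a solution. If $g > 0$ on $\Gamma_k$, then $c > 0$.
\end{lemma}
\proof Let $\chi$ solve $(\omega - L)\chi = 0$, $B\chi = -g$. Since $A^0$ is invertible on the kernel of $\Pi^0$, there is $\chi'$ with $A^0\chi' = -\omega(\chi - \Pi^0\chi)$. The function $\psi = \chi + \chi'$ satisfies $L\psi = \omega\Pi^0\chi$ and $B\psi = -g$. This gives existence in (b).

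In case (a), $\chi$ vanishes on the wells by Lemma~\ref{max}, and so $L\psi = 0$. By (U), we can subtract a combination of the $h_v$ to make $\psi$ vanish on the wells, and the result is unique.

Finally, suppose in (b) that $g \geq 0$ and $c \leq 0$. By Lemma~\ref{max} applied to $-\psi$, the function $\psi$ is constant on $\overline v$, so $g = 0$ and $c = 0$. This proves positivity and, when applied to the difference of two solutions, uniqueness. \qed

\medskip
For cells $U,U'$, we write $U \to U'$ if $U'$ belongs to the smallest closed set containing $U$. Let $v \neq w$ be wells, and let $\kk = (k_1,\dots,k_m)$ be a sequence of membranes. By convention, $k_0^-$ is any cell of $v$ and $k_{m+1}^+$ is any cell of $w$. We call $\kk$ a \emph{route} from $v$ to $w$ if

\smallskip
(R1) for $0 \leq i < j \leq m+1$, the relation $k_i^- \to k_j^+$ holds if and only if $j = i+1$;

(R2) none of the cells $k_2^+,\dots,k_m^+$ belongs to a well.

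\smallskip
\noindent A route lists the membranes crossed against their preferred direction on a way from $v$ to $w$ that has no shortcuts and visits no other well. By (R1), its entries are distinct and $\beta_{k_i} = 0$.

Let $S_j$, $0 \leq j \leq m$, be the smallest closed set containing $k_0^-,\dots,k_j^-$. By (R1),
\begin{equation} \label{Sj}
k_i^+ \in S_j~\Longleftrightarrow~i \leq j+1~~~~~~(1 \leq i \leq m+1).
\end{equation}
In particular, $S_0 = v$, and $w \not\subseteq S_j$ for $j < m$. It also follows that the set $\{k_1,\dots,k_m\}$ determines the order of the entries.

Put $\psi_m = h_w$. For $j = m-1,\dots,1$, let $\psi_j$ be given by Lemma~\ref{aux}(a) with $k = k_{j+1}$ and $g = \partial^-\psi_{j+1}$. Let $c_\kk$ be the number given by Lemma~\ref{aux}(b) with $k = k_1$ and $g = \partial^-\psi_1$. We define
\begin{equation} \label{rates}
q(v,w) = \sum_{\text{routes}~\kk~\text{from}~v~\text{to}~w} c_\kk\, \e_{k_1}\cdots\e_{k_m},~~~~v \neq w.
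\end{equation}
Let $Q = Q(\e)$ be the matrix with these off-diagonal entries and with zero row sums. By the next lemma, it generates a Markov chain when $\e$ is admissible.

\begin{lemma} \label{pos}
For each route, $c_\kk > 0$.
\end{lemma}
\proof We show by downward induction that $\partial^-\psi_j > 0$ on $\Gamma_{k_j}$. We have $\psi_m \geq 0$. For $j < m$, the inductive hypothesis and Lemma~\ref{max} show that the minimum of $\psi_j$ is attained on a well, so $\psi_j \geq 0$. By (\ref{Sj}) and (U), $\psi_j = 0$ on $\overline S_{j-1}$, which contains $\Gamma_{k_j}$.

If $\psi_j$ vanished identically in $k_j^-$, then, by Lemma~\ref{max}, it would vanish in $k_{j+1}^+$. For $j = m$, this contradicts $h_w = 1$ on $w$. For $j < m$, it contradicts $\partial^+\psi_j = -\partial^-\psi_{j+1} < 0$ on $\Gamma_{k_{j+1}}$. The Hopf lemma now gives $\partial^-\psi_j > 0$. It remains to apply Lemma~\ref{aux}(b). \qed

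\begin{lemma} \label{cut}
Let $v \neq w$, and suppose that every $K$-closed set containing $v$ contains $w$. Then there are distinct wells $v = v_0,v_1,\dots,v_l = w$ and routes from $v_{i-1}$ to $v_i$, $1 \leq i \leq l$, that use only membranes from $K$ and have no membranes in common.
\end{lemma}
\proof By assumption, there is a sequence $k_1,\dots,k_m \in K$ such that $k_i^- \to k_{i+1}^+$ for $0 \leq i \leq m$. A shortest such sequence satisfies (R1), and so its entries are distinct. Cut it before each $k_i$, $i \geq 2$, for which $k_i^+$ belongs to a well. The relation $k_i^+ \to k_j^+$ is impossible for $j > i$, since it would imply $k_{i-1}^- \to k_j^+$. Therefore the wells obtained are distinct, and the pieces are routes. \qed

\section{Formulation of the main result} \label{results}

For measures, $\|\cdot\|$ is the total variation norm. For operators, it is the norm in $C(\T)$, that is, the supremum over $x$ of the total variation norm of the kernel.

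\begin{theorem} \label{main}
There are positive constants $\e_0, c, C$ such that, for all admissible $\e$,
\begin{equation} \label{maineq}
c|\e| \leq \sup_{t \geq 0}\, \sup_{x \in \T} \Big\| P^\e(t,x,\cdot) - P^0(t,x,\cdot) - \sum_{v,w} h_v(x)\,(e^{tQ} - I)(v,w)\,\pi_w \Big\| \leq C|\e|.
\end{equation}
The lower bound remains true if $e^{tQ}$ is replaced by any matrix-valued function of $t$ and $\e$. Moreover, (\ref{main0}) holds for all $t \geq 0$ and $x \in \T$.
\end{theorem}

The term $|\e|$ in (\ref{main0}) cannot be improved at long times either. For Brownian motion with a single domain, the invariant measure gives mass of order $\e_1$ to the complement of the well.

\medskip
\noindent {\bf Remark.} The theorem covers every asymptotic regime of the permeabilities. Any sequence of permeability vectors has a subsequence converging in $[0,\infty]^n$. Interchanging the sides of a membrane replaces its permeability by the reciprocal. So we may assume that the limit is finite, and take it as $\beta$.

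\medskip
Greater accuracy is achieved by correcting $H$, $J$, and $Q$.

\begin{theorem} \label{higher}
There are operators $H^\e: \mathbb{C}^N \to C(\T)$, $J^\e: C(\T) \to \mathbb{C}^N$ and an $N \times N$ matrix $G = G(\e)$, given by convergent power series in $\e$, such that
$\|P^\e_t - H^\e e^{tG}J^\e\| \leq Ce^{-\gamma t}$ for all $t \geq 0$.
For $r \geq 1$, let $H_r, J_r$ be the Taylor polynomials of $H^\e, J^\e$ of degree $r-1$, and let $G_r$ be that of $G$ of degree $n+r-1$. Then, for admissible $\e$ with $|\e| \leq \e_0(r)$,
\[
\|P^\e_t - H_re^{tG_r}J_r\| \leq C_r|\e|^r + Ce^{-\gamma t},~~~~t \geq 0.
\]
\end{theorem}

Next, we describe the metastable distributions. A \emph{forest} is a directed graph on the set of wells that has no cycles and has at most one edge leaving each vertex. The vertices with no outgoing edge are its roots. Its weight is the product of $q(v,w)$ over its edges $(v,w)$. Let $\sigma_m$ be the total weight of the forests with $m$ edges, so that $\sigma_0 = 1$. Let $\sigma_m(v,w)$ be the total weight of those among them in which $v$ belongs to the tree with root $w$. If all the permeabilities are positive, then $Q$ is irreducible by Lemma~\ref{cut}, and $\sigma_0,\dots,\sigma_{N-1} > 0$. In this case we put
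\[
T_0 = 1,~~~~~T_m = \sigma_{m-1}/\sigma_m~~~(1 \leq m \leq N-1),~~~~~T_N = \infty.
\]

\begin{corollary} \label{meta}
Let $\e$ be admissible and all the permeabilities be positive. For $0 \leq m \leq N-1$, we have $T_m \leq CT_{m+1}$ and, for all $t > 0$ and $x \in \T$,
\[
\Big\| P^\e(t,x,\cdot) - \sum_{v,w} h_v(x)\frac{\sigma_m(v,w)}{\sigma_m}\,\pi_w \Big\| \leq C\Big(|\e| + \frac{T_m}{t} + \frac{t}{T_{m+1}}\Big).
\]
\end{corollary}

Finally, we return to the setting of \cite{FK}. Let $D_1,\dots,D_n$ be smooth domains with disjoint connected boundaries $\Gamma_k = \partial D_k$, such that any two domains are disjoint or nested. Let $D_0 = \T$. Let $L = \frac12\Delta$, $\beta = 0$, and $\e_k > 0$. The fields $\ell^\pm$ are the unit normals, and the positive side is the interior. For $k \geq 1$, let $D_{k'}$ be the smallest domain properly containing $D_k$; we call $D_k$ a child of $D_{k'}$. The cells are the sets $U_k$ obtained from $D_k$ by removing the closures of its children. The wells are the domains $D_v$ without children. Define
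\[
p_k = \prod_{l \geq 1:\, D_k \subseteq D_l} \e_l^{-1},~~~~~\nu_v = p_v|D_v|,~~~~~
\theta_k = \frac{1}{p_{k'}}\sum_{D_v \subseteq D_k}\nu_v,~~~~~
\mu_k = \frac{\sum_{D_v \subseteq D_k}\nu_v\pi_v}{\sum_{D_v \subseteq D_k}\nu_v},
\]
where the sums are over wells, $p_0 = 1$, and $\theta_0 = \infty$.

Given $t > 0$, call $D_k$ \emph{trapping} if $\theta_k > t$. Since $\theta_{k'} \geq \theta_k$, a domain containing a trapping one is trapping. Let $D_b$, $b \in \mathcal{B}$, be the minimal trapping domains. For $b \in \mathcal{B}$, consider the following problem for $\eta_b \in W$:

\smallskip
(i) $\Delta\eta_b = 0$ in the cells and $\partial^+\eta_b = 0$ on $\Gamma$;

(ii) $\eta_b = 1$ on $D_b$ and $\eta_b = 0$ on the other minimal trapping domains;

(iii) on each non-trapping $D_k$, $\eta_b$ is a constant (not prescribed), and $\int_{\Gamma_k}\partial^-\eta_b = 0$.

\begin{theorem} \label{nest}
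In this setting, the rates are given by (\ref{rates0}), and the problem (i)--(iii) has a unique solution. For $|\e| \leq \e_0$ and all $t > 0$, $x \in \T$,
\[
\Big\| P^\e(t,x,\cdot) - \sum_{b \in \mathcal{B}}\eta_b(x)\mu_b \Big\| \leq C\Big(|\e| + e^{-\gamma t} + \max_{k \geq 1}\min\Big(\frac{t}{\theta_k},\frac{\theta_k}{t}\Big)\Big).
\]
\end{theorem}

\noindent {\bf Remark.} This is a quantitative form of Theorem~4.1 of \cite{FK}, for every configuration and without Assumption~1 of that paper. Assumption~2 there makes the right hand side tend to zero, and Assumption~1 makes one well dominate in each $\mu_b$. Inside a trapping domain, (i) and (iii) form the boundary problem for the process with re-distribution and reflection from \cite{FK}, so the $\eta_b$ are the probabilities computed by the inductive procedure there. For this comparison, the order of a domain in \cite{FK} must be read as the infimum over chains, rather than the supremum, and chains must be allowed to skip ranks. The order is then comparable to $1/\theta_k$, in agreement with its interpretation there as the reciprocal of the exit time.

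\section{A lemma on Markov chains with small rates} \label{finite}

In this section, $Q$ is an arbitrary Markov generator on $N \geq 2$ states, with rates $q(v,w)$. (For $N = 1$, the matrices below vanish and there is nothing to prove.) We need two classical facts. The first is the matrix-forest theorem (see \cite{CA}):
\begin{equation} \label{forest}
F(\lambda) := \det(\lambda - Q) = \sum_{m=0}^{N-1}\sigma_m\lambda^{N-m},~~~~~
\lambda(\lambda - Q)^{-1}(v,w) = \frac{1}{F(\lambda)}\sum_{m=0}^{N-1}\sigma_m(v,w)\lambda^{N-m}.
\end{equation}
These are algebraic identities, valid for all complex matrices with zero row sums. The second is a theorem of Dmitriev and Dynkin \cite{DD} (see \cite{Go} for generators): each non-zero eigenvalue $z$ of $Q$ satisfies $|\arg z| \geq \pi/2 + \pi/N$.

Let $z_1,\dots,z_N$ be the eigenvalues, in the order of decreasing modulus. Let
\[
\Sigma = \{\lambda \neq 0: |\arg\lambda| \leq \pi/2 + \pi/(2N)\}.
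\]
For $\lambda \in \Sigma$, we have $|\lambda - z_i| \geq c_N(|\lambda| + |z_i|)$, and therefore
\begin{equation} \label{lower}
|F(\lambda)| \geq c_N^N\prod_i(|\lambda| + |z_i|) \geq c_N^NF(|\lambda|).
\end{equation}
In particular, $\|(\lambda - Q)^{-1}\| \leq C_N/|\lambda|$ on $\Sigma$. Let $\mathcal{C}_t$ be the boundary of $\Sigma \cap \{|\lambda| \geq 1/t\}$, oriented upwards. Then
\begin{equation} \label{contour}
e^{tQ} = \frac{1}{2\pi i}\int_{\mathcal{C}_t}e^{\lambda t}(\lambda - Q)^{-1}d\lambda,~~~~~~
\int_{\mathcal{C}_t}|e^{\lambda t}|\,|\lambda|^{j-1}|d\lambda| \leq C_Nt^{-j}~~~(j = -1,0,1).
\end{equation}
Differentiating the first formula, we get
\begin{equation} \label{deriv}
\|Qe^{tQ}\| \leq C_N/t.
\end{equation}

For $v \neq w$, let $q^*(v,w)$ be the sum of the products $q(v_0,v_1)\cdots q(v_{l-1},v_l)$ over all $l \geq 2$ and all sequences of distinct states with $v_0 = v$, $v_l = w$.

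\begin{lemma} \label{stable}
For each $N$ and $C_0$, there are $\delta_0 \in (0,1]$ and $C$ with the following property. Suppose that all the rates of $Q$ are at most $\delta \leq \delta_0$. Let $G$ be a complex matrix with zero row sums such that
\begin{equation} \label{class}
|G(v,w) - q(v,w)| \leq C_0\big(\delta q(v,w) + q^*(v,w)\big),~~~~v \neq w.
\end{equation}
Then $\sup_{t \geq 0}\|e^{tG} - e^{tQ}\| \leq C\delta$.
\end{lemma}
\proof Let $\hat\sigma_m$ and $\hat\sigma_m(v,w)$ be the forest sums for $G$. We first prove that
\begin{equation} \label{coef}
|\hat\sigma_m - \sigma_m| + |\hat\sigma_m(v,w) - \sigma_m(v,w)| \leq C\delta\sigma_m.
\end{equation}
A \emph{decorated} forest is a forest in which each edge $(v,w)$ carries a sequence of distinct states $v = v_0,\dots,v_l = w$ and has the weight $q(v_0,v_1)\cdots q(v_{l-1},v_l)$. This weight is at most $\delta$. The edge is \emph{long} if $l \geq 2$. Expanding the products and using (\ref{class}), we see that (\ref{coef}) follows from this claim: a decorated forest with $m$ edges, at least one of which is long, has weight at most $\delta\sigma_m$.

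Take a long edge, with the sequence $v_0,\dots,v_l$. Let $V$ be the set of vertices whose path to the root passes through $v_0$, including $v_0$ itself. Then $v_l \notin V$. Let $i \geq 1$ be the first index with $v_i \notin V$. Each of $v_0,\dots,v_{i-1}$ has an outgoing edge. Replace these edges by the ordinary edges $(v_0,v_1),\dots,(v_{i-1},v_i)$. A path starting in $V$ now follows the old edges until it meets one of $v_0,\dots,v_{i-1}$, then goes to $v_i$, and never returns to $V$. So the result is a decorated forest with $m$ edges and with fewer long edges.

The old weight is the new one multiplied by the $l - i$ rates $q(v_j,v_{j+1})$, $j \geq i$, and by the weights of the $i-1$ removed edges leaving $v_1,\dots,v_{i-1}$. These are $l - 1 \geq 1$ factors, each at most $\delta$. Repeating the operation until no long edges are left proves the claim.

By (\ref{coef}), replacing $Q$ with $G$ changes the numerator and the denominator in (\ref{forest}) by at most $C\delta F(|\lambda|)$. By (\ref{lower}), for small $\delta$ the matrix $G$ has no eigenvalues in $\Sigma$, and
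\[
\|(\lambda - G)^{-1} - (\lambda - Q)^{-1}\| \leq C\delta/|\lambda|,~~~~\lambda \in \Sigma.
\]
The lemma now follows from (\ref{contour}) with $j = 0$. \qed

\begin{lemma} \label{scales}
Let $Q$ be irreducible, and put $\Lambda_m(v,w) = \sigma_m(v,w)/\sigma_m$. For $1 \leq m \leq N-1$, the product $T_m|z_m|$ lies between two positive constants depending only on $N$. For $0 \leq m \leq N-1$,
\[
\|e^{tQ} - \Lambda_m\| \leq C_N(T_m/t + t/T_{m+1}).
\]
\end{lemma}
\proof The polynomial $F$ is a product of factors $\lambda + |z|$ and $\lambda^2 + 2|\re z|\lambda + |z|^2$, where $|\re z| \geq |z|\sin(\pi/N)$. So its coefficients are comparable to those of $\prod(\lambda + |z_i|)$. That is, $\sigma_m$ is comparable to $|z_1\cdots z_m|$. This proves the first statement, and shows that $T_i \leq C_NT_j$ for $1 \leq i \leq j$.

Let $\lambda \in \Sigma$ and $s = |\lambda|$. By (\ref{forest}) and (\ref{lower}),
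\[
\|\lambda(\lambda - Q)^{-1} - \Lambda_m\| \leq C_N\sum_{j \neq m}\frac{\sigma_js^{N-j}}{F(s)} \leq C_N\Big(\sum_{j < m}sT_{j+1} + \sum_{j > m}\frac{1}{sT_j}\Big).
\]
Here we bounded $F(s)$ from below by its term with index $j+1$ when $j < m$, and by its term with index $j-1$ when $j > m$. The right hand side is at most $C_N(sT_m + 1/(sT_{m+1}))$. It remains to apply (\ref{contour}) with $j = \pm 1$. \qed

\section{The slow part of the semigroup} \label{slow}

We now separate the $N$ eigenvalues of $A^\e$ near zero from the rest of the spectrum. The radius $\rho$ is decreased as needed.

\begin{lemma} \label{split}
There are operators $H^\e: \mathbb{C}^N \to W$, $J^\e: C(\T) \to \mathbb{C}^N$, $E^\e_t$, and a matrix $G = G(\e)$ with zero row sums, all holomorphic in a neighborhood of the polydisc $|\e| \leq \rho$, such that
\[
P^\e_t = H^\e e^{tG}J^\e + E^\e_t,~~~~~\|E^\e_t\| \leq Ce^{-\gamma t},~~~~~A^\e H^\e = H^\e G,~~~~~JH^\e = I.
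\]
Moreover, $H^0 = H$, $J^0 = J$, and $G(0) = 0$.
\end{lemma}
\proof Let $\Omega = \{\re\lambda \geq -2\gamma,~|\lambda| \geq \gamma\}$. This set is connected and lies in the resolvent set of $A^0$, and its part outside the sector (\ref{sector}) is bounded. By the identity
\[
R^\e(\lambda) = R^\e(\omega)\big(I - (\omega - \lambda)R^\e(\omega)\big)^{-1},
\]
for small $\rho$ the resolvent is holomorphic in $\e$ and is bounded by $C/|\lambda|$ on the union of $\Omega$ and the sector. The projection
\[
\Pi^\e = \frac{1}{2\pi i}\oint_{|\lambda| = \gamma}R^\e(\lambda)\,d\lambda
\]
is thus holomorphic and has rank $N$. Put $E^\e_t = P^\e_t(I - \Pi^\e)$. For $t \leq 1$, this operator is uniformly bounded, by the estimate in the sector. For $t \geq 1$, it equals the integral of $e^{\lambda t}R^\e(\lambda)/(2\pi i)$ over the boundary of the union of the sector and the half-plane $\re\lambda \geq -2\gamma$. This gives the bound on $E^\e_t$.

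Since $J\Pi^0H = I$, we can define
\[
H^\e = \Pi^\e H(J\Pi^\e H)^{-1},~~~~~J^\e = J\Pi^\e,~~~~~G = JA^\e H^\e.
\]
Then $JH^\e = I$, so $H^\e$ is an isomorphism onto the range of $\Pi^\e$, with inverse $J$. The stated identities follow. The operator $A^\e\Pi^\e$ is given by a contour integral, so $G$ is holomorphic. The formula $H^\e = R^\e(\omega)H^\e(\omega - G)$ shows that $H^\e$ is holomorphic with values in $W$. Finally, the constant function lies in the range of $\Pi^\e$, so $H^\e 1 = 1$ and $G1 = 0$. \qed

\medskip
Let $h^\e_w$ be the image of the $w$-th coordinate vector under $H^\e$. We write $h^\e_w = \sum_\alpha h_{w,\alpha}\e^\alpha$ and $G = \sum_\alpha G_\alpha\e^\alpha$, where $\alpha$ is a multi-index.

\begin{lemma} \label{support}
Let $S$ be $K$-closed, let $w$ be a well not contained in $S$, and let $\alpha$ vanish outside $K$. Then $h_{w,\alpha} = 0$ on $\overline S$, and $G_\alpha(v,w) = 0$ for each well $v \subseteq S$.
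\end{lemma}
\proof Let $\e$ be admissible and vanish outside $K$. Let $\mathcal{I}$ be the space of continuous functions vanishing on $\overline S$, and let $\mathcal{I}'$ be the space of vectors vanishing on the wells contained in $S$. By (\ref{local}) and analytic continuation in $\lambda \in \Omega$, the operators $R^\e(\lambda)$ preserve $\mathcal{I}$. Hence so do $\Pi^\e$ and $A^\e\Pi^\e$. Next, $J$ maps $\mathcal{I}$ to $\mathcal{I}'$ and, by (U), $H$ maps $\mathcal{I}'$ to $\mathcal{I}$. So the matrix $J\Pi^\e H$ and its inverse preserve $\mathcal{I}'$. It follows that $h^\e_w \in \mathcal{I}$ and $G(v,w) = 0$. This holds for all small positive values of $\e_k$, $k \in K$, and so the corresponding Taylor coefficients vanish. \qed

\section{Asymptotics of the reduced generator} \label{taylor}

A set $K$ in a subscript will stand for the multi-index equal to one on $K$ and to zero elsewhere.

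\begin{lemma} \label{ident}
Let $\kk = (k_1,\dots,k_m)$ be a route from $v$ to $w$, and let $K = \{k_1,\dots,k_m\}$. Then $G_K(v,w) = c_\kk$.
\end{lemma}
\proof Put $K_j = \{k_{j+1},\dots,k_m\}$ and $\phi_j = h_{w,K_j}$, so that $\phi_m = h_w$. We compare the coefficients in the relations $A^\e H^\e = H^\e G$, $B^\e h^\e_w = 0$, and $JH^\e = I$. For $j < m$, we obtain $J\phi_j = 0$ and
\begin{equation} \label{hier}
L\phi_j = \sum_{\tilde v}\sum_{\emptyset \neq K' \subseteq K_j}G_{K'}(\tilde v,w)\,h_{\tilde v,K_j \setminus K'},~~~~~~
B\phi_j = \begin{cases} -\partial^-h_{w,K_j \setminus \{k\}} & \text{on}~\Gamma_k,~k \in K_j, \\ 0 & \text{on the other membranes,} \end{cases}
\end{equation}
where $\tilde v$ runs over the wells. We restrict these equations to $\overline S_j$.

By (\ref{Sj}), for $i < m$ the set $S_i$ is $(K \setminus \{k_{i+1}\})$-closed and does not contain $w$. Suppose that a term in the sum does not vanish identically on $\overline S_j$. Let $k_{i+1}$ be the first element of $K'$. Then $i \geq j$, so $S_i \supseteq S_j$, and $S_i$ is $(K_j \setminus K')$-closed. Lemma~\ref{support} gives $\tilde v \subseteq S_i$; in particular, $\tilde v \neq w$. If also $\tilde v \neq v$, then $\tilde v$ is itself $K$-closed by (R2), and $G_{K'}(\tilde v,w) = 0$ by Lemma~\ref{support}. Thus $\tilde v = v$. If $K'$ omits some $k_{l+1}$, then Lemma~\ref{support} with $S = S_l$ gives $G_{K'}(v,w) = 0$. Thus $K' = K$ and $j = 0$.

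We have shown that $L\phi_j = 0$ in the cells of $S_j$ for $1 \leq j < m$, and that $L\phi_0 = G_K(v,w)$ in the cells of $S_0 = v$. By (\ref{Sj}), the only membrane from $K_j$ that meets $\overline S_j$ is $\Gamma_{k_{j+1}}$, and there $B\phi_j = -\partial^-\phi_{j+1}$.

Let $1 \leq j < m$. By (R2), $\Gamma_{k_{j+1}}$ does not meet any well. So, by (U), $\phi_j$ is constant on each well contained in $S_j$, and these constants vanish since $J\phi_j = 0$. Since $k_{j+1}^- \in S_{j+1}$, downward induction and (U) give $\phi_j = \psi_j$ on $\overline S_j$ for $1 \leq j \leq m$. Therefore $\phi_0$ solves the problem that defines $c_\kk$, with the constant $G_K(v,w)$. \qed

\begin{lemma} \label{entries}
For admissible $\e$, $v \neq w$, and $r \geq 1$,
\[
|G(v,w) - q(v,w)| \leq C\big(|\e|q(v,w) + q^*(v,w)\big),
\]
\[
|G(v,w) - G_r(v,w)| \leq C_r|\e|^r\big(q(v,w) + q^*(v,w)\big).
\]
\end{lemma}
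\proof Suppose that $G_\alpha(v,w) \neq 0$, and let $K$ be the support of $\alpha$. By Lemma~\ref{support}, every $K$-closed set containing $v$ contains $w$. Take the routes given by Lemma~\ref{cut}. Let $l$ be their number and $m \leq n$ their total length, and let $|\alpha| = \sum_k\alpha_k$. The product of their monomials divides $\e^\alpha$. By Lemma~\ref{pos},
\begin{equation} \label{mono}
|\e^\alpha| \leq C|\e|^{|\alpha| - m}q(v,w)~~\text{if}~l = 1,~~~~~~|\e^\alpha| \leq C|\e|^{|\alpha| - m}q^*(v,w)~~\text{if}~l \geq 2.
\end{equation}
If $l = 1$ and $|\alpha| = m$, then $\e^\alpha$ is the monomial of a route from $v$ to $w$. Different routes have different monomials, so, by Lemma~\ref{ident}, all such terms cancel in $G(v,w) - q(v,w)$. Each remaining term has $l \geq 2$ or $|\alpha| > m$. Each term of $G(v,w) - G_r(v,w)$ has $|\alpha| - m \geq r$. We now sum the bounds (\ref{mono}), using the Cauchy estimates $|G_\alpha(v,w)| \leq C\rho^{-|\alpha|}$ and taking $\e_0 \leq \rho/2$. \qed

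\section{Proof of the main result} \label{proofs}

\noindent {\it Proof of Theorem~\ref{main}.} The rates of $Q$ are at most $C|\e|$. By Lemmas~\ref{entries} and~\ref{stable},
\begin{equation} \label{GQ}
\sup_{t \geq 0}\|e^{tG} - e^{tQ}\| \leq C|\e|.
\end{equation}
By Lemma~\ref{split} and the Cauchy estimates, $H^\e - H$, $J^\e - J$, and $E^\e_t - E^0_t$ are $O(|\e|)$, uniformly in $t$. Since $P^0_t = HJ + E^0_t$,
\[
P^\e_t - P^0_t - H(e^{tQ} - I)J = \big(H^\e e^{tG}J^\e - He^{tQ}J\big) + \big(E^\e_t - E^0_t\big).
\]
As $e^{tQ}$ is a stochastic matrix, this proves the upper bound in (\ref{maineq}). Together with $\|E^0_t\| \leq Ce^{-\gamma t}$, it also proves (\ref{main0}).

For the lower bound, let $\mathcal{P}$ be the quotient map from $C(\T)$ to $C(\T)/\ker A^0$. Since $\mathcal{P}H = 0$, it is enough to show that $\sup_t\|\mathcal{P}(P^\e_t - P^0_t)\| \geq c|\e|$. Taking the Laplace transform, we see that this supremum is at least
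\[
\omega\|\mathcal{P}(R^\e(\omega) - R^0(\omega))\| = \omega\Big\|\sum_k\e_k\mathcal{P}R_k\Big\| + O(|\e|^2),
\]
where $R_k$ is the derivative of $R^\e(\omega)$ in $\e_k$ at zero. It remains to check that the operators $\mathcal{P}R_k$ are linearly independent.

Suppose that $\sum_k y_k\mathcal{P}R_k = 0$. Then $B\sum_k y_kR_kf = 0$ for each $f \in C(\T)$. Differentiating the identity $B^\e R^\e(\omega)f = 0$, we find that this means $y_k\partial^-R^0(\omega)f = 0$ on $\Gamma_k$ for each $k$. By density, the same holds for $f \in L^p$. That is, $y_k\partial^-u = 0$ on $\Gamma_k$ for every $u \in W$ with $Bu = 0$. There is such a function with $\partial^-u = 1$, since $\partial^\pm u$ can be prescribed. Hence all the $y_k$ vanish. \qed

\medskip
\noindent {\it Proof of Theorem~\ref{higher}.} The first statement is contained in Lemma~\ref{split}. For the second, let $\e \neq 0$ and consider the matrices $G^z = G + z(G_r - G)$, where $z$ is complex and $|z| \leq |\e|^{1-r}$. They have zero row sums. By Lemma~\ref{entries}, they satisfy (\ref{class}) with $\delta = C|\e|$ and with $C_0$ depending on $r$. By Lemma~\ref{stable}, $\|e^{tG^z} - e^{tG}\| \leq C_r|\e|$ in this disc. The function $e^{tG^z} - e^{tG}$ is holomorphic in $z$ and vanishes at $z = 0$. The Schwarz lemma, applied at $z = 1$, gives
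\[
\sup_{t \geq 0}\|e^{tG_r} - e^{tG}\| \leq C_r|\e|^r.
\]
The matrices $e^{tG}$ are uniformly bounded by (\ref{GQ}), while $H^\e - H_r$ and $J^\e - J_r$ are $O(|\e|^r)$. The result follows. \qed

\medskip
\noindent {\it Proof of Corollary~\ref{meta}.} The eigenvalues of $Q$ are $O(|\e|)$. So, by Lemma~\ref{scales}, $T_m \leq CT_{m+1}$ and $T_m \geq c$ for all $m$. In particular, $e^{-\gamma t} \leq CT_m/t$. It remains to combine (\ref{main0}) with the estimate in Lemma~\ref{scales}. \qed

\section{The case of nested domains} \label{nested}

In this section, we prove Theorem~\ref{nest}. Here $k^+ = U_k$, $k^- = U_{k'}$, and $U_j \to U_k$ means that $D_k \subseteq D_j$. The measure $\pi_v$ is uniform on $D_v$, since the process with $\e = 0$ is the reflected Brownian motion there.

We start with the rates. In a route from $v$ to $w$, we have $k_1 = v$ and $D_{k_{i+1}} \subseteq D_{k_i'}$. If this inclusion were strict, then $k_i^- \to k_{i+1}^- \to k_{i+2}^+$, contrary to (R1). So there is exactly one route. It consists of the domains that contain $D_v$ but not $D_w$, in increasing order. Put
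\[
I_j = \int_{\Gamma_{k_j}}h_v\,\partial^-\psi_j,~~~~1 \leq j \leq m.
\]
Integrating the equation in Lemma~\ref{aux}(b) over $D_v$, we get $c_\kk|D_v| = I_1/2$.

For $j < m$, apply Green's formula to $h_v$ and $\psi_j$ in $U_{k_{j+1}}$. By (U), $\psi_j$ vanishes on all the children of $D_{k_{j+1}}$, and $h_v$ vanishes on all of them except $D_{k_j}$. On $\Gamma_{k_{j+1}}$, we have $\partial^+h_v = 0$ and $\partial^+\psi_j = -\partial^-\psi_{j+1}$. This gives $I_j = I_{j+1}$. Similarly, integration by parts in $U = U_{k_m'}$ gives
\begin{equation} \label{kappa}
\frac{I_m}{2} = \frac12\int_{\Gamma_{k_m}}h_v\,\partial^-h_w = -\frac12\int_U\langle\nabla h_v,\nabla h_w\rangle\,dx = \kappa_{vw}.
\end{equation}
This proves (\ref{rates0}), with $\kappa_{vw} > 0$ by Lemma~\ref{pos}. In particular, $\nu_vq(v,w) = p_j\kappa_{vw}$, where $D_j$ is the smallest domain containing both wells. This expression is symmetric in $v$ and $w$.

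Next, we solve the problem (i)--(iii). For $z \in \mathbb{R}^N$ and $k \geq 1$, let
\[
\Phi_k(z) = \sum_{D_v \subseteq D_k}~\sum_{D_w \subseteq D_{k'} \setminus D_k}\kappa_{vw}(z_w - z_v).
\]
Let $Z$ be the space of vectors with $\Phi_k(z) = 0$ for all non-trapping $D_k$. We say that $z$ is constant on a domain if it takes the same value at all the wells in it.

Each $z \in Z$ is constant on every domain that has no trapping children. Indeed, by induction it is constant on each child. For the child $D_k$ with the largest value, all the terms in $\Phi_k(z)$ are non-positive, and so they all vanish.

Let $\mathcal{K}$ be the family of those maximal non-trapping domains that are not contained in any $D_b$, $b \in \mathcal{B}$. Each well lies in exactly one domain from $\mathcal{B} \cup \mathcal{K}$. Suppose that $z \in Z$ vanishes on all the $D_b$ and has a positive maximum. The maximum is attained on some $D_k$ from $\mathcal{K}$. The set $D_{k'} \setminus D_k$ contains a minimal trapping domain, so $\Phi_k(z) < 0$, which is impossible. Thus $z \in Z$ is determined by its values on the $D_b$.

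Conversely, the vectors that are constant on each domain from $\mathcal{B} \cup \mathcal{K}$ form a space of dimension $|\mathcal{B}| + |\mathcal{K}|$. Such a vector belongs to $Z$ as soon as $\Phi_k(z) = 0$ for the $|\mathcal{K}|$ domains from $\mathcal{K}$. Hence $Z$ has a basis $z^b$, $b \in \mathcal{B}$, where $z^b$ equals one on $D_b$ and zero on the other minimal trapping domains.

Condition (i) means that $\eta_b = Hz$ for some $z$. The function $Hz$ is constant on $D_k$ exactly when $z$ is. In that case, (\ref{kappa}) gives $\frac12\int_{\Gamma_k}\partial^-Hz = \Phi_k(z)$, since the functions $h_v$ with $D_v \subseteq D_k$ sum to one on $\Gamma_k$, and those with $D_v \not\subseteq D_{k'}$ vanish on $D_{k'}$. So $\eta_b = Hz^b$ is the unique solution of (i)--(iii).

It remains to prove the estimate. Take a real $f \in C(\T)$ with $|f| \leq 1$, and let $u(s) = e^{sQ}Jf$. Let $\bar u_k(s)$ be the average of $u(s)$ over the wells in $D_k$, with the weights $\nu_v$. Then $\bar u_k(0) = \mu_k(f)$. In the sum of $\nu_v(Qu)_v$ over these wells, the terms with both wells inside $D_k$ cancel by symmetry. Also, $p_j \leq |\e|p_{k'}$ if $D_j$ properly contains $D_{k'}$. Therefore $\bar u_0$ is constant, and
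\begin{equation} \label{flux}
\theta_k\frac{d}{ds}\bar u_k(s) = \Phi_k(u(s)) + O(|\e|),~~~~k \geq 1.
\end{equation}

Let $\delta = |\e| + \max_{k \geq 1}\min(t/\theta_k,\theta_k/t)$. For $b \in \mathcal{B}$, integrating (\ref{flux}) gives $\bar u_b(t) = \mu_b(f) + O(\delta)$. For non-trapping $D_k$, (\ref{flux}) and (\ref{deriv}) give $\Phi_k(u(t)) = O(\delta)$. The linear forms $\Phi_k$ do not depend on $\e$, and there are finitely many possible families of trapping domains. Hence there is $z \in Z$ with $u(t) = z + O(\delta)$. The value of $z$ on $D_b$ is $\bar u_b(t) + O(\delta) = \mu_b(f) + O(\delta)$, and so
\[
He^{tQ}Jf = \sum_{b \in \mathcal{B}}\mu_b(f)\,\eta_b + O(\delta),
\]
uniformly in $f$. Together with (\ref{main0}), this proves Theorem~\ref{nest}. \qed

\end{document}
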